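\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainth}{Main Theorem}

\newcommand{\op}{\operatorname}
\newcommand{\out}[1]{\op{Out}(#1)}
\newcommand{\aut}[1]{\op{Aut}(#1)}
\newcommand{\irr}[1]{\op{Irr}(#1)}

\title{On products of groups and derangements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let the finite group $G=AB$ be the product of two subgroups. We prove that, in every transitive action of $G$ on more than one point, some element of prime power order of $A\cup B$ has no fixed points. This extends the theorem of Fein, Kantor and Schacher to arbitrary factorisations. The characterisation of $p$-decomposability by the class sizes of elements in the factors is a special case. We also derive results on zeros of characters and on vanishing class sizes which were known only for restricted types of factorisation.
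\end{abstract}

\section{Introduction and statement of results}

Throughout, group means finite group. If $G=AB$ is the product of two subgroups, how much of the structure of $G$ is determined by the conjugacy classes which meet $A\cup B$? We show that a proper subgroup of $G$ can never meet all these classes, and we draw consequences for class sizes and for zeros of characters.

\smallskip
In the theory of products of groups, this question has mostly been studied under assumptions which place a minimal normal subgroup inside one of the factors. Examples are mutually permutable products \cite{BCL} and, more generally, \emph{core-factorisations} \cite{FMOvan, FMOpi}, in which every non-trivial quotient of $G$ has a non-trivial normal subgroup inside the image of $A$ or of $B$. In an arbitrary factorisation both factors may intersect a minimal normal subgroup trivially, and the factorisations of the almost simple groups also come into play.

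\smallskip
For groups which are not factorised, the basic result of this kind belongs to the theory of permutation groups. Jordan observed in 1872 that a transitive group of degree greater than one contains a \emph{derangement}, that is, an element without fixed points. Using the classification of finite simple groups (CFSG), Fein, Kantor and Schacher \cite{FKS} proved that there is always a derangement of prime power order. The survey \cite{Har} describes the many uses of these two theorems. A subgroup without derangements need not fix a point; such subgroups are called \emph{fixers} in \cite{HLX}.

\smallskip
We fix some notation. The \emph{index} of $x\in G$ is $i_G(x)=|G:C_G(x)|$. For a prime $p$, an element is \emph{$p$-regular} if its order is prime to $p$, and $G$ is \emph{$p$-decomposable} if $G=O_p(G)\times O_{p'}(G)$. We write $n_p$ for the $p$-part of an integer $n$, and $\pi(G)$ for the set of primes dividing $|G|$. An element is \emph{vanishing} in $G$ if it is a zero of some $\chi\in\irr{G}$. Given $X,H\leq G$, we say that $X$ is \emph{covered by $H$} (in $G$) if every element of prime power order of $X$ has a $G$-conjugate in $H$. Simple groups are named as in \cite{Atl}.

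\smallskip
The closest earlier result on arbitrary factorisations is due to Felipe, Kazarin, Mart\'inez-Pastor and Sotomayor \cite{FKMS}. They proved that $G=AB$ is $p$-decomposable if $p$ divides the index of no $p$-regular element of prime power order in $A\cup B$. Their hypothesis implies that $A$ and $B$ are covered by $PC_G(P)$, for a Sylow $p$-subgroup $P$, and their conclusion says that this subgroup is $G$. We prove that the same holds for every subgroup.

\begin{mainth}
Let the group $G=AB$ be the product of the subgroups $A$ and $B$, and let $H$ be a proper subgroup of $G$. Then some element of prime power order of $A\cup B$ lies in no conjugate of $H$. Equivalently, in every transitive action of $G$ on more than one point, $A$ or $B$ contains a derangement of prime power order.
\end{mainth}

In other words, the elements of prime power order in the factors generate $G$ invariably. In particular, a transitive group of degree greater than one is never a product of two fixers. We are not aware of an earlier proof even of this weaker statement. The case $G=A$ is the theorem of \cite{FKS}, which we use, so our proof depends on CFSG. The result fails for products of three subgroups: $S_3=ABA$ with $A=\langle(1,2)\rangle$ and $B=\langle(1,3)\rangle$.

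\smallskip
The theorem of \cite{FKMS} follows at once, together with a version for normalisers.

\begin{corollary}\label{sylow}
Let $G=AB$, let $p$ be a prime, and let $\mathcal{X}$ be the set of $p$-regular elements of prime power order in $A\cup B$.
\begin{itemize}
\item[i)] If every $x\in\mathcal{X}$ normalises some Sylow $p$-subgroup of $G$, then $G$ has a normal Sylow $p$-subgroup.
\item[ii)] \textup{\cite{FKMS}} If $p\nmid i_G(x)$ for every $x\in\mathcal{X}$, then $G$ is $p$-decomposable.
\end{itemize}
\end{corollary}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Every $p$-element has a conjugate in $P$. So the Main Theorem gives $G=N_G(P)$ in (i), and $G=PC_G(P)$ in (ii). In the latter case a complement to $P$ in $G$ centralises $P$.
\end{proof}

Burnside showed that every non-linear irreducible character has a zero, and Malle, Navarro and Olsson \cite{MNO} found a zero of prime power order. As is pointed out in \cite[Section 3]{FMOvan}, this does not provide a zero in one of the factors of a factorised group. The Main Theorem does so for a large class of characters.

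\begin{corollary}\label{zeros}
Let $G=AB$, and let $\chi\in\irr{G}$ be non-linear. Assume that $\chi$ is imprimitive, or that $G/Z(\chi)$ has a non-trivial abelian normal subgroup (as is the case when $G$ is soluble). Then $\chi$ vanishes on an element of prime power order of $A\cup B$.
\end{corollary}

We do not know whether the assumption on $\chi$ can be removed. The next result needs no such assumption. For $G=A$ it goes back to \cite{DPS, BK}, and for core-factorisations it is \cite[Theorem 5.1 and Corollary 3.12]{FMOvan}.

\begin{corollary}\label{van}
Let $G=AB$, let $p$ be a prime, and let $\mathcal{V}$ be the set of elements of prime power order of $A\cup B$ which are vanishing in $G$.
\begin{itemize}
\item[i)] If $p\nmid i_G(x)$ for every $p$-regular $x\in\mathcal{V}$, then $G$ is $p$-nilpotent.
\item[ii)] If $p\nmid i_G(x)$ for every $x\in\mathcal{V}$, then $G$ is $p$-nilpotent with abelian Sylow $p$-subgroups.
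\item[iii)] $\mathcal{V}$ is empty if and only if $G$ is abelian.
\end{itemize}
\end{corollary}

Finally, the Main Theorem has an arithmetic meaning. Let $K_1$ and $K_2$ be linearly disjoint finite extensions of a number field $F$, and let $f\in F[X]$ be irreducible of degree greater than one. If $E/F$ is a finite Galois extension containing $K_1$, $K_2$ and the roots of $f$, then $\op{Gal}(E/F)=\op{Gal}(E/K_1)\op{Gal}(E/K_2)$. By Chebotarev's theorem, for at least one $i$ the primes of $K_i$ modulo which $f$ has no root have positive density. This holds although $f$ may be reducible over both fields.

\section{Preliminary results}

The following facts are elementary (see \cite[Chapter 1]{AFG}). Part (d) will be used without mention.

\begin{lemma}\label{basic}
Let $G=AB$ and $N\unlhd G$.
\begin{itemize}
\item[\emph{(a)}] $G=AB^g$ and $|A\cap B^g|=|A\cap B|$ for all $g\in G$. Hence, if an element of $A$ is conjugate in $G$ to an element of $B$, then its order divides $|A\cap B|$.
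\item[\emph{(b)}] $AN=A(AN\cap B)$ and $AN\cap BN=(A\cap BN)(B\cap AN)$.
\item[\emph{(c)}] $|N|$ divides $|G/N|\,|A\cap N|\,|B\cap N|$. If $G=AN=BN$, then
\begin{equation}\label{order}
|N|\,|A\cap B|=|G/N|\,|A\cap N|\,|B\cap N|.
\end{equation}
\item[\emph{(d)}] For a prime $r$, every $r$-element of $AN/N$ is the image of an $r$-element of $A$.
\end{itemize}
\end{lemma}

\begin{lemma}\textup{(\cite[Theorem 1]{FKS})}\label{FKS}
A group acting transitively on more than one point contains a derangement of prime power order. In particular, if $G=AB$ and $B$ is covered by $A$, then $G=A$.
\end{lemma}

For the second assertion, note that $B$ is transitive on the cosets of $A$.

\smallskip
The next lemma passes a factorisation to the normaliser of a direct factor. The idea behind it is that a transitive subgroup of a wreath product in product action has transitive components (see \cite{PS}).

\begin{lemma}\label{comp}
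Let $G=AB=AN=BN$, where $N=K_1\times\cdots\times K_l$ and the $K_i$ form a conjugacy class of subgroups of $G$. Set $G_1=N_G(K_1)$, $A_1=A\cap G_1$, $B_1=B\cap G_1$ and $C=K_2\times\cdots\times K_l$. Then
$$G_1/C=(A_1C/C)(B_1C/C).$$
\end{lemma}
\begin{proof}
Let $U_i$ be the projection of $A\cap N$ to $K_i$. Then $A$ normalises $U=U_1\times\cdots\times U_l$, and $AU\cap N=U$. Let $\Sigma$ be the set of right cosets of $AU$ in $G$. As $N$ is transitive on $\Sigma$ with stabiliser $U$, we may identify $\Sigma$ with $\Sigma_1\times\cdots\times\Sigma_l$, where $\Sigma_i$ is the set of right cosets of $U_i$ in $K_i$. The orbits of $C_i=\prod_{j\neq i}K_j$ are the fibres of the projection $\Sigma\to\Sigma_i$.

Since $G=BN$, there are $b_i\in B$ with $K_1^{b_i}=K_i$, and they form a right transversal of $B_1$ in $B$. Let $\Gamma$ be an orbit of $B_1C$ on $\Sigma$. Each $\Gamma b_i$ is a non-empty union of $C_i$-orbits, so $\bigcap_i\Gamma b_i\neq\emptyset$. This intersection is $B$-invariant, because $B$ permutes the sets $\Gamma b_i$. But $B$ is transitive on $\Sigma$, and so $\Gamma=\Sigma$. Thus $G=AUCB_1$, whence $G_1=A_1UCB_1$. Finally, $UC=(A\cap N)C\leq A_1C$.
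\end{proof}

We will bound the orders of certain subgroups by an argument of Blichfeldt \cite{Bli}.

\begin{lemma}\label{blich}
Let $\chi$ be a faithful character of a group $Q\neq1$ whose values on $Q\setminus\{1\}$ are the integers $v_1,\ldots,v_k$. Then $|Q|$ divides $\prod_i(\chi(1)-v_i)$. If $k=1$, then $|Q|\leq\chi(1)+1$.
\end{lemma}
\begin{proof}
The generalised character $\prod_i(\chi-v_i1_Q)$ vanishes off the identity, so it is an integer multiple of the regular character $\rho$. If $k=1$, then $\chi=v_11_Q+t\rho$ with $t\geq1$. Here $v_1+t=[\chi,1_Q]\geq0$, so $\chi(1)\geq t(|Q|-1)$.
\end{proof}

We also need three arithmetical facts. Recall that a prime is a \emph{primitive prime divisor} of $t^e-1$ if $t$ has multiplicative order $e$ modulo that prime.

\begin{lemma}\label{arith}
Let $t$ be a prime.
\begin{itemize}
\item[\emph{(a)}] \textup{(Zsigmondy \cite{Zsi})} If $e\geq2$, then $t^e-1$ has a primitive prime divisor, unless $t^e=2^6$, or $e=2$ and $t$ is a Mersenne prime. Such a divisor is greater than $e$.
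\item[\emph{(b)}] $(m!)_t\leq t^{(m-1)/(t-1)}$ for all $m\geq1$.
\item[\emph{(c)}] \textup{(Nagura \cite{Nag})} If $x\geq25$, there is a prime between $x$ and $6x/5$.
\end{itemize}
\end{lemma}

\section{Preliminaries on (almost) simple groups and their subgroups}

We start with the primes which divide the order of the outer automorphism group.

\begin{lemma}\label{out}
Let $T$ be a non-abelian simple group.
\begin{itemize}
\item[\emph{(a)}] $|T|_r\geq r\,|\out{T}|_r$ for every $r\in\pi(T)$.
\item[\emph{(b)}] Some prime $s\geq5$ divides $|T|$ but not $|\out{T}|$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is proved in \cite[Chapter 8]{LX}. Part (b) is also known (compare \cite[Section 4]{FKMS}). By Burnside's $p^aq^b$ theorem, we may assume that $|\out{T}|$ has a prime divisor greater than $3$. Then $T$ is of Lie type over a field of order $q=t^f$, with $t$ prime. If $T=L_n(q)$ or $U_n(q)$ with $n\geq5$, take a primitive prime divisor of $t^{4f}-1$. Otherwise $f\geq5$, and every prime divisor of $|\out{T}|$ divides $6f$. Take a primitive prime divisor of $t^{4f}-1$ for the Suzuki groups, and of $t^{2f}-1$ for the others.
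\end{proof}

\begin{lemma}\label{primes}
Let $G=AB$, and let $N$ be a non-abelian minimal normal subgroup of $G$ with $C_G(N)=1$. Then $\pi(N)=\pi(A\cap N)\cup\pi(B\cap N)$.
\end{lemma}
\begin{proof}
Write $N\cong T^m$ with $T$ simple, and let $r\in\pi(T)$. As $|G/N|$ divides $|\out{T}|^m\,m!$, Lemmas \ref{arith}(b) and \ref{out}(a) give $|G/N|_r<|\out{T}|_r^m\,r^m\leq|N|_r$. Now apply Lemma \ref{basic}(c).
\end{proof}

Our main tool for simple groups is a theorem of Liebeck, Praeger and Saxl. The form given here is also recorded in \cite[Theorem 2.1]{BC}.

\begin{lemma}\textup{(\cite[Corollary 5]{LPS2})}\label{list}
Let $M$ be a maximal subgroup of a non-abelian simple group $N$, with $\pi(M)=\pi(N)$. Up to isomorphism of the pair $(N,M)$, one of the following holds.
\begin{itemize}
\item[\emph{(a)}] $N=A_n$ and $M$ is intransitive.
\item[\emph{(b)}] $m$ is even, and $N$ and $M$ are as follows:
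\begin{itemize}
\item[] $N=Sp_{2m}(q)$, $m\geq4$, $q$ even, and $M=O^-_{2m}(q)$;
\item[] $N=\Omega_{2m+1}(q)$, $m\geq4$, $q$ odd, and $M$ is of type $O^-_{2m}(q)$;
\item[] $N=P\Omega^+_{2m}(q)$, $m\geq4$, and $M$ is of type $O_{2m-1}(q)$ for $q$ odd, and $Sp_{2m-2}(q)$ for $q$ even;
\item[] $N=PSp_4(q)$, $m=2$, $q\geq4$, and $M\cong L_2(q^2).2$.
\end{itemize}
\item[\emph{(c)}] $(N,M)$ appears in Table \ref{tab}.
\item[\emph{(d)}] $(N,M)$ is $(M_{11},L_2(11))$, $(M_{12},M_{11})$, $(M_{12},L_2(11))$ or $(M_{24},M_{23})$.
\item[\emph{(e)}] $(N,M)$ is one of $(L_6(2),2^5{:}L_5(2))$, $(\Omega_8^+(2),2^6{:}A_8)$, $(\Omega_8^+(2),A_9)$, $(U_4(2),S_6)$, $(Sp_6(2),S_8)$, $(U_4(3),A_7)$, $({}^2F_4(2)',L_2(25))$.
\end{itemize}
\end{lemma}

\begin{table}[ht]
$$\begin{array}{c|c|c|c|c|c|c}
\hline
N & M & r & |N|_r & |\out{N}|_r & d & c\\
\hline
U_3(3) & L_2(7) & 3 & 3^3 & 1 & 6 & 1\\
U_3(5) & A_7 & 5 & 5^3 & 1 & 20 & 1\\
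U_4(2) & 2^4{:}A_5 & 3 & 3^4 & 1 & 6 & 1\\
U_4(3) & L_3(4) & 3 & 3^6 & 1 & 21 & 2\\
U_5(2) & L_2(11) & 3 & 3^5 & 1 & 10 & 2\\
U_6(2) & M_{22} & 3 & 3^6 & 3 & 22 & 2\\
PSp_4(7) & A_7 & 7 & 7^4 & 1 & 50 & 2\\
G_2(3) & L_2(13) & 3 & 3^6 & 1 & 14 & 2\\
HS,\ McL & M_{22} & 5 & 5^3 & 1 & 22 & 1\\
Co_2,\ Co_3 & M_{23} & 5 & 5^3 & 1 & 23 & 1\\
\hline
\end{array}$$
\caption{The pairs in Lemma \ref{list}(c)}\label{tab}
\end{table}

The last five columns of Table \ref{tab} are for later use. In each row the non-trivial $r$-elements of $M$ have order $r$ and generate conjugate subgroups, $N$ has a faithful rational-valued character of degree $d$, and $c$ is the largest integer with $r^c\leq d+1$. These facts can be read from \cite{Atl}, except that for $PSp_4(7)$ we use the sum of the two Weil characters of degree $25$.

\smallskip
The infinite families in (b) will be handled by means of a single prime.

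\begin{lemma}\label{classical}
Let $(N,M)$ be as in Lemma \ref{list}(b). Then there is a prime $r\nmid|\out{N}|$ such that the Sylow $r$-subgroups of $N$ are abelian of rank $2$, those of $M$ are cyclic, and $N$ has two non-conjugate subgroups of order $r$.
\end{lemma}
\begin{proof}
Write $q=t^f$ with $t$ prime. Let $r$ be a primitive prime divisor of $t^{fm}-1$, if there is one. If not, then either $(m,q)\in\{(6,2),(2,8)\}$ and we take $r=7$, or $m=2$ and $q\geq7$ is a Mersenne prime and we take $r=3$. Now $|\out{N}|$ divides $8f$, or $24f$ when $m=4$. So in all cases $r$ is odd and does not divide $|\out{N}|$. Moreover, $r$ divides $q^{2i}-1$ if and only if $m/2$ divides $i$. Setting $r^a=(q^m-1)_r$, we obtain from the order formulae that $|N|_r=r^{2a}$ and $|M|_r=r^a$.

The natural module for $N$ contains an orthogonal sum $V_1\perp V_2$ of two non-degenerate subspaces of dimension $m$, each having an isometry of order $r^a$. (In the orthogonal case, take both of minus type if $r$ divides $q^{m/2}+1$, and both of plus type otherwise.) These isometries yield a Sylow $r$-subgroup $C_{r^a}\times C_{r^a}$ of $N$. An element of order $r$ acting non-trivially on $V_1$ alone, and one acting non-trivially on both $V_1$ and $V_2$, have fixed spaces of different dimensions. So they generate non-conjugate subgroups. Finally, $M$ has an element of order $r^a$. This is clear for $m=2$, and for $m\geq4$ the natural module for $M$ contains a subspace like $V_1$.
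\end{proof}

For the alternating groups we use the known description of their factorisations.

\begin{lemma}\label{altfact}
Let $n\geq9$.
\begin{itemize}
\item[\emph{(a)}] \textup{(\cite[Theorem D]{LPS1})} Let $n\neq10$, and let $G\in\{A_n,S_n\}$ be the product of subgroups $A$ and $B$ which do not contain $A_n$. After interchanging $A$ and $B$ if necessary, there is $j\in\{1,\ldots,5\}$ such that $A_{n-j}\leq A\leq S_{n-j}\times S_j$ and $B$ is $j$-homogeneous.
\item[\emph{(b)}] \textup{(\cite{LW})} A $j$-homogeneous group of degree $n$ is $k$-homogeneous whenever $k\leq j\leq n-k$.
\item[\emph{(c)}] \textup{(\cite{Kan}, \cite[Chapter 7]{Cam})} If $n\geq25$ and $n\neq33$, every $4$-homogeneous group of degree $n$ contains $A_n$.
\end{itemize}
\end{lemma}

The use of common divisors of binomial coefficients in the next proof is in the spirit of Erd\H{o}s and Szekeres \cite{ES}.

\begin{lemma}\label{altelt}
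Let $n\geq9$ with $n\neq10,27$, and let $\ell$ be the largest prime with $\ell\leq n$. Let $1\leq j\leq3$ and $j<k\leq n-\ell$, and let $\Lambda\subseteq\{1,\ldots,n\}$ have size $n-j$. Then some element of prime power order of $\op{Alt}(\Lambda)$ leaves no $k$-subset of $\{1,\ldots,n\}$ invariant.
\end{lemma}
\begin{proof}
We have $n\geq5k-1$, by Lemma \ref{arith}(c) if $n\geq30$ and by inspection otherwise. Set $d=n-j$ and $u=k-j$, so that $d\geq d-u+1\geq4k$. Let $g$ be the greatest common divisor of the numbers $\binom{d}{i}$ with $u\leq i\leq k$.

We claim that $g>1$. The product $F=d(d-1)\cdots(d-u+1)$ divides $i!\binom{d}{i}$ for $u\leq i\leq k$, so it divides $k!\,g$. If $g=1$, then
$$(4k)^u\leq F\leq k!\leq j!\,k^u.$$
This forces $u=1$, $j=3$ and $k=4$. Then $n-3=F$ divides $24$ and is at least $16$, so $n=27$, which was excluded.

Let $r$ be a prime dividing $g$, and write $d=\sum_h d_hr^h$ in base $r$. Let $x\in\op{Sym}(\Lambda)$ have $d_h$ cycles of length $r^h$, for each $h$. An $x$-invariant subset of $\Lambda$ has size $i=\sum_h e_hr^h$ with $0\leq e_h\leq d_h$, and then $r\nmid\binom{d}{i}$ by Lucas' theorem. Hence $\Lambda$ has no $x$-invariant subset of size between $u$ and $k$.

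If $x$ is an odd permutation, then $r=2$, and we split the longest cycle of $x$ into two cycles of equal length. That length exceeds $d/4\geq k$, so no new invariant subset of size at most $k$ appears. Thus we may assume that $x\in\op{Alt}(\Lambda)$. Since every $k$-subset of $\{1,\ldots,n\}$ meets $\Lambda$ in at least $u$ points, $x$ is as required.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{van}.

\begin{lemma}\label{defect}
Let $T$ be a non-abelian simple group and $p\in\pi(T)$. Then there is $r\in\pi(T)\setminus\{p\}$ such that $T$ has an irreducible character of $r$-defect zero, and $p$ divides $i_T(x)$ for every $x\in T$ of order $r$.
\end{lemma}
\begin{proof}
A character of $r$-defect zero exists if $r\geq5$, and for every $r$ if $T$ is of Lie type \cite[Corollary 2]{GO}. The condition on the indices certainly holds if $T$ has no element of order $pr$. If $T$ is of Lie type, there is such a prime $r$ by \cite[Corollary 3.7]{FKMS}.

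Otherwise, let $\ell\geq7$ be the largest prime in $\pi(T)$. If $T$ is sporadic or the Tits group, then the subgroups of order $\ell$ are self-centralising \cite{Atl}. We take $r=\ell$ if $p\neq\ell$, and $r=5$ if $p=\ell$. Let $T=A_n$ with $n\geq7$. If $p\neq\ell$, take $r=\ell$; the index of an $\ell$-cycle is divisible by $(\ell-1)!/2$, and so by $p$. If $p=\ell$, let $r\geq5$ be the second largest prime in $\pi(T)$. Then $r+\ell>n$, because there are two primes in $(n/2,n]$ when $n\geq11$. So $T$ has no element of order $pr$.
\end{proof}

\section{The minimal counterexample: reduction to the almost simple case}

Suppose that the Main Theorem is false. Then there are groups satisfying the following hypotheses:
\begin{description}
\item[(H1)] $G=AB$ is the product of the subgroups $A$ and $B$, and $H$ is a proper subgroup of $G$.
\item[(H2)] Both $A$ and $B$ are covered by $H$.
\end{description}
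We choose $(G,A,B,H)$ with $|G|$ as small as possible. Enlarging $H$, we may assume that it is a maximal subgroup. Note that $A\neq G\neq B$, by Lemma \ref{FKS}. Let $N$ be a minimal normal subgroup of $G$.

\begin{lemma}\label{red1}
$H$ is core-free and $G=HN=AN=BN$. Every element of prime power order of $A\cup B$ has an $N$-conjugate in $H$.
\end{lemma}
\begin{proof}
The hypotheses pass to the quotient of $G$ by the core of $H$, so this core is trivial. Hence $G=HN$, and every conjugate of $H$ is an $N$-conjugate. This gives the last assertion. It follows that both factors of $AN=A(AN\cap B)$ are covered in $AN$ by $H\cap AN$. This is a proper subgroup of $AN$, as $N\nleq H$. By minimality $G=AN$, and likewise $G=BN$.
\end{proof}

In particular, formula \eqref{order} holds from now on.

\begin{lemma}\label{red2}
$H\cap N\neq1$. Consequently, $N$ is non-abelian and $C_G(N)=1$.
\end{lemma}
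\begin{proof}
Assume that $H\cap N=1$. Let $b\in B$ have prime power order. Since $G=AN$, there is $a\in A$ of prime power order with $aN=bN$. Both $a$ and $b$ have $N$-conjugates in $H$. These conjugates lie in the coset $bN$, which contains only one element of $H$. So $a$ and $b$ are conjugate. Therefore $B$ is covered by $A$, and Lemma \ref{FKS} gives the contradiction $G=A$.

If $C_G(N)\neq1$, then $G=HC_G(N)$. So $H\cap N$ is normal in $G$, and hence trivial, which we have just excluded.
\end{proof}

Write $N=T_1\times\cdots\times T_m$, with each $T_i$ isomorphic to a non-abelian simple group $T$. A subgroup of a direct product of some of the $T_i$ is a \emph{full diagonal subgroup} if it projects isomorphically onto each of these factors.

\begin{lemma}\label{red3}
Either $m=1$, or $H\cap N$ is a full diagonal subgroup of $N$.
\end{lemma}
\begin{proof}
Let $R$ be the product of the projections of $H\cap N$ to the $T_i$. It is normalised by $H$, so either $R\leq H$ or $G=HR$. In the first case $H\cap N=\prod_i(H\cap T_i)$, and we set $l=m$ and $K_i=T_i$.

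In the second case $N=(H\cap N)R=R$. By Scott's lemma \cite[p.~328]{Sco}, we have $N=K_1\times\cdots\times K_l$ and $H\cap N=\prod_i(H\cap K_i)$, where each $K_i$ is a product of some of the $T_j$ and $H\cap K_i$ is a full diagonal subgroup of $K_i$. The group $H$ permutes the simple factors of $H\cap N$, and hence it permutes the $K_i$.

In both cases the $K_i$ form a conjugacy class of subgroups of $G$, and $H\cap K_1<K_1$. It suffices to show that $l=1$.

We use the notation of Lemma \ref{comp}, and set $H_1=H\cap G_1$. Then $H_1C\cap N=(H\cap K_1)C<N$, so $H_1C/C$ is a proper subgroup of $G_1/C$. If $x\in A_1\cup B_1$ has prime power order, then $x^y\in H$ for some $y\in N$. As $N\leq G_1$, in fact $x^y\in H_1$. Thus both factors of $G_1/C=(A_1C/C)(B_1C/C)$ are covered by $H_1C/C$. By minimality, $l=1$.
\end{proof}

\begin{lemma}\label{red4}
$m=1$, that is, $G$ is almost simple with socle $N$.
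\end{lemma}
\begin{proof}
Assume that $m\geq2$, so that $D=H\cap N$ is a full diagonal subgroup of $N$. An element of prime order of $A\cap N$ has an $N$-conjugate in $D$, so its first component is non-trivial. Therefore the projection to $T_1$ is injective on $A\cap N$, and likewise on $B\cap N$.

Take $s$ as in Lemma \ref{out}(b), and write $|T|_s=s^a$. Since $|G/N|$ divides $|\out{T}|^m\,m!$, we have $|G/N|_s\leq s^{(m-1)/4}$. Formula \eqref{order} yields $am\leq2a+(m-1)/4$, and so $m=2$. Then $|G/N|_s=1$, and \eqref{order} now gives
$$|A\cap N|_s=|B\cap N|_s=s^a,\qquad |A\cap B|_s=1.$$
In particular, the projections of $A\cap N$ and of $B\cap N$ contain Sylow $s$-subgroups of $T_1$. So there are $x\in A\cap N$ and $y\in B\cap N$ of order $s$ whose first components are conjugate in $T_1$. Let $x',y'\in D$ be $N$-conjugates of $x$ and $y$. Their first components are again conjugate, and $D$ projects isomorphically onto $T_1$. Hence $x'$ and $y'$ are conjugate, and so are $x$ and $y$. By Lemma \ref{basic}(a), $s$ divides $|A\cap B|$, a contradiction.
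\end{proof}

\section{The almost simple case}

We keep the notation of Section 4, so $N\unlhd G\leq\aut{N}$ and $G=AB=AN=BN=HN$. Set
$$A_0=A\cap N,\qquad B_0=B\cap N,\qquad H_0=H\cap N,$$
and let $M$ be a maximal subgroup of $N$ containing $H_0$. The subgroups $A_0$ and $B_0$ are proper in $N$, and they are covered by $H_0$ in $N$. By Lemma \ref{primes},
$$\pi(N)=\pi(A_0)\cup\pi(B_0)=\pi(H_0)=\pi(M).$$
Hence $(N,M)$ is one of the pairs in Lemma \ref{list}. We will exclude each of them, mostly by means of the following criteria.

\begin{lemma}\label{crit}
Let $r\in\pi(N)$.
\begin{itemize}
\item[\emph{(a)}] $|G:H|\neq r+1$.
\item[\emph{(b)}] Assume that $r\nmid|\out{N}|$, that the Sylow $r$-subgroups of $N$ are abelian of rank $2$, and that $N$ has two non-conjugate subgroups of order $r$. Then the Sylow $r$-subgroups of $H_0$, and so those of $M$, are not cyclic.
\item[\emph{(c)}] Assume that all subgroups of order $r$ of $H_0$ are conjugate in $N$. Then either $r$ divides $|A\cap B|$, or $r$ does not divide one of $|A_0|$, $|B_0|$. In particular, if $|A_0|_r$ and $|B_0|_r$ are at most $r^c$, with $c\geq1$, then
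$$|N|_r\leq|\out{N}|_r\,r^{2c-1}.$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $|G:H|=r+1$, and say that $r$ divides $|A|$. An element of order $r$ of $A$ acts as an $r$-cycle on the cosets of $H$. So either $A$ is transitive on these cosets, or $A$ fixes one of them and then $B$ is transitive. Both possibilities contradict Lemma \ref{FKS}.

(b) Suppose that $H_0$ has a cyclic Sylow $r$-subgroup $S$, so that its subgroups of order $r$ are conjugate. Let $P_A$ and $P_B$ be Sylow $r$-subgroups of $A_0$ and $B_0$. If $P_A$ is not cyclic, then it contains all elements of order $r$ of a Sylow $r$-subgroup of $N$. Then every subgroup of order $r$ of $N$ has a conjugate in $H_0$, which contradicts our assumption.

So $P_A$ is cyclic, and so is $P_B$. Both are therefore conjugate to subgroups of $S$, and we may assume that $P_B$ is conjugate to a subgroup of $P_A$. By Lemma \ref{basic}(a), $|P_B|$ divides $|A\cap B|$. Now \eqref{order} gives $|N|_r\leq|P_A|$, which is impossible since the Sylow $r$-subgroups of $N$ are not cyclic.

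(c) If $r$ divides both $|A_0|$ and $|B_0|$, then these groups contain conjugate elements of order $r$, and Lemma \ref{basic}(a) applies. The inequality follows from \eqref{order}.
\end{proof}

\begin{lemma}\label{notan}
$N$ is not an alternating group.
\end{lemma}
\begin{proof}
Let $N=A_n$, and let $\ell$ be the largest prime with $\ell\leq n$. If $n=6$, then $M\cong A_5$, contrary to Lemma \ref{crit}(b) with $r=3$. So $n\neq6$ and $G\leq S_n$. The group $H_0$ is intransitive and contains an $\ell$-cycle, so it has a unique orbit of length greater than $n/2$. This orbit is $H$-invariant. As $H$ is maximal, it is the stabiliser in $G$ of a $k$-set, where $1\leq k\leq n-\ell$. Thus:
\begin{quote}
$(\ast)$ \ every element of prime power order of $A\cup B$ leaves some $k$-set invariant.
\end{quote}

Note that $n$ is composite. Lemma \ref{crit}(a) with $r=7$ excludes $n=8$, and Lemma \ref{crit}(b) with $r=5$ excludes $n=10$. So we may take $j$ as in Lemma \ref{altfact}(a), and we have $n-k\geq\ell\geq7>j$. If $k\leq j$, then $B$ is transitive on $k$-sets by Lemma \ref{altfact}(b), and Lemma \ref{FKS} contradicts $(\ast)$. Hence $j<k$.

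If $j\geq4$, then $n-\ell\geq5$, which implies $n\geq28$ and $n\neq33$. But $B$ is $4$-homogeneous and does not contain $A_n$, contrary to Lemma \ref{altfact}(c). So $j\leq3$. If $n=27$, then $2\leq k\leq4$ and $|H_0|_{13}=13$, contrary to Lemma \ref{crit}(b) with $r=13$. In all the remaining cases, Lemma \ref{altelt} provides an element of $A$ which violates $(\ast)$.
\end{proof}

\begin{lemma}\label{nottab}
$(N,M)$ does not appear in Table \ref{tab}.
\end{lemma}
\begin{proof}
Otherwise, take $r$, $d$ and $c$ from the table, and let $\chi$ be a faithful rational-valued character of $N$ of degree $d$. Then $\chi$ is constant on the non-trivial $r$-elements of $M$, and hence on those of $A_0\cup B_0$. By Lemma \ref{blich}, $|A_0|_r$ and $|B_0|_r$ are at most $r^c$. But the inequality of Lemma \ref{crit}(c) fails in every row of the table.
\end{proof}

\begin{lemma}\label{notsp}
$N$ is not a sporadic group.
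\end{lemma}
\begin{proof}
It remains to consider Lemma \ref{list}(d). If $N=M_{11}$ or $M_{24}$, then $G=N$ and $|G:H|=12$ or $24$, contrary to Lemma \ref{crit}(a).

Let $N=M_{12}$. The maximal subgroups of $N$ of order divisible by $11$ are isomorphic to $M_{11}$ or $L_2(11)$ \cite{Atl}. As $\pi(H_0)=\pi(N)$, the group $H_0$ is isomorphic to one of these two groups. Since $|G:H|\neq12$, we have $H_0\cong L_2(11)$. This group has one class of involutions and no element of order $4$. So the Sylow $2$-subgroups of $A_0$ and $B_0$ are elementary abelian.

We may assume that $11$ divides $|A_0|$. Then $|A_0|_2\leq4$, because $M_{11}$ and $L_2(11)$ have $2$-rank $2$. Also $|B_0|_2\leq8$, because $M_{12}$ has $2$-rank $3$. Now $|N|_2=64$ and $|G/N|\leq2$. So \eqref{order} forces $|A_0|_2=4$, $|B_0|_2=8$ and $|A\cap B|_2=1$. This contradicts Lemma \ref{crit}(c).
\end{proof}

\begin{lemma}\label{notlie}
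$N$ is not a simple group of Lie type or the Tits group.
\end{lemma}
\begin{proof}
The families in Lemma \ref{list}(b) are excluded by Lemmas \ref{classical} and \ref{crit}(b). So only the pairs in Lemma \ref{list}(e) remain.

\smallskip
If $N=L_6(2)$ take $r=7$, and if $N=\Omega_8^+(2)$ take $r=5$. Then $|N|_r=r^2$ and $|M|_r=r$. Moreover, $N$ has elements of order $r$ whose fixed spaces on the natural module have different dimensions. This contradicts Lemma \ref{crit}(b).

\smallskip
Let $(N,M)=(U_4(2),S_6)$ or $(Sp_6(2),S_8)$. Here $|N|_3=81$ and $3\nmid|\out{N}|$. We view $N$ as the derived subgroup of the Weyl group $W(E_6)$ or $W(E_7)$, and let $\chi$ be the reflection character. The $3$-elements of $M$ are those of a reflection subgroup of type $A_5$ or $A_7$, respectively. The non-trivial ones form two classes of $M$, the $3$-cycles and the products of two disjoint $3$-cycles, on which $\chi(1)-\chi(x)$ equals $3$ and $6$, respectively. By Lemma \ref{blich}, a Sylow $3$-subgroup of $A_0$ or $B_0$ has order at most $9$, and if it has order $9$ it contains conjugates of elements of both classes. Formula \eqref{order} forces $|A_0|_3=|B_0|_3=9$ and $|A\cap B|_3=1$. But then $A$ and $B$ contain conjugate elements of order $3$, contrary to Lemma \ref{basic}(a).

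\smallskip
Let $(N,M)=(U_4(3),A_7)$. The irreducible character $\chi$ of $N$ of degree $21$ takes only the values $-6$ and $3$ on elements of order $3$ \cite{Atl}. A non-trivial $3$-element $x$ of $M$ lies in a subgroup isomorphic to $A_5$, and every character $\psi$ of that subgroup satisfies $\psi(x)\geq-\psi(1)/5$. Hence $\chi(x)=3$. By Lemma \ref{blich}, $|A_0|_3$ and $|B_0|_3$ divide $18$. This contradicts \eqref{order}, since $|N|_3=3^6$ and $|\out{N}|=8$.

\smallskip
Finally, let $(N,M)=({}^2F_4(2)',L_2(25))$. The group $M$ has dihedral Sylow $2$-subgroups of order $8$, and a single class of involutions, with centraliser of order $24$. These involutions lie in the class $2B$ of $N$, as the centraliser of a $2A$-element has order $10240$, which is prime to $3$. An irreducible character of $N$ of degree $26$ takes the value $2$ on $2B$, and the values $\pm2$ on elements of order $4$ \cite{Atl}. By Lemma \ref{blich}, $|A_0|_2$ and $|B_0|_2$ divide $24\cdot28$, so they are at most $2^5$. Now Lemma \ref{crit}(c) gives $2^{11}=|N|_2\leq2\cdot2^9$, a contradiction.
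\end{proof}

No possibility is left for $N$, and this completes the proof of the Main Theorem.

\section{Zeros of characters and vanishing indices}

We now deduce the two remaining corollaries. The description of the values of $\eta$ in the first proof is a well-known feature of fully ramified characters (see \cite{Isa73}).

\begin{proof}[Proof of Corollary \ref{zeros}]
Assume that $\chi$ has no zero of prime power order in $A\cup B$. A character induced from a subgroup vanishes outside the conjugates of that subgroup. So $\chi$ is primitive, by the Main Theorem. We may assume that $\chi$ is faithful, so that $Z(\chi)=Z(G)=:Z$. We may also replace $A$ and $B$ by $AZ$ and $BZ$.

Let $N/Z$ be a non-trivial abelian normal subgroup of $G/Z$. By primitivity, $Z(N)=Z$ and $\chi_N$ is a multiple of a faithful character $\theta\in\irr{N}$. Then $\theta(1)^2=|N:Z|$, and $\theta$ vanishes on $N\setminus Z$ \cite[(2.30), (2.31)]{Isa}. It follows that $A\cap N=B\cap N=Z$.

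We claim that two elements of a coset $gN$ on which $\chi$ does not vanish are $N$-conjugate modulo $Z$. The character $\theta$ extends to a character $\eta$ of $U=N\langle g\rangle$, and $\chi_U=\beta\eta$ for some character $\beta$ of $U/N$ \cite[(11.22), (6.17)]{Isa}. Let $\rho$ be a representation affording $\eta$, let $\lambda$ be the linear constituent of $\theta_Z$, and set $C=C_{N/Z}(g)$. As $v$ runs over a transversal of $Z$ in $N$, the matrices $\rho(v)$ form a basis of the full matrix algebra. For $x\in gN$, the trace of conjugation by $\rho(x)$ on this algebra is
$$|\eta(x)|^2=\sum_{vZ\in C}\lambda([v,x]).$$
The summand is a linear character of $C$, so the sum is $0$ or $|C|$. On the other hand, $\sum_{x\in gN}|\eta(x)|^2=|N|$ by \cite[(8.14)]{Isa}. Hence the elements of $gN$ on which $\eta$ does not vanish form exactly $|N/Z:C|$ cosets of $Z$. This number is the length of every $N$-orbit on $gN/Z$, and the claim follows.

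Set $A_1=A\cap BN$, $B_1=B\cap AN$ and $G_1=AN\cap BN$. Then $G_1=A_1B_1=A_1N$, and $A_1\neq G_1$ because $A\cap N=Z$. If $b\in B_1$ has prime power order, then $bN=aN$ for some $a\in A_1$ of prime power order. By the claim, $b$ has an $N$-conjugate in $aZ\subseteq A_1$. So $B_1$ is covered by $A_1$ in $G_1$, contrary to Lemma \ref{FKS}.
\end{proof}

In the next proof, non-vanishing elements are located in inertia groups as in \cite{INW}, and characters of defect zero are used as in \cite{DPS, FMOvan}.

\begin{proof}[Proof of Corollary \ref{van}]
(i) Let $G$ be a counterexample of least order. The hypothesis passes to quotients, and the $p$-nilpotent groups form a saturated formation. So $G$ has a unique minimal normal subgroup $N$, we have $\Phi(G)=1$, and $p$ divides $|N|$.

Assume first that $N$ is abelian, so that $C_G(N)=N$. A non-trivial $p$-regular element does not centralise $N$, so its index is divisible by $p$. Thus $\mathcal{V}$ contains no $p$-regular element. A Sylow $p$-subgroup $P$ of $G$ fixes some non-principal $\lambda\in\irr{N}$. Let $I\geq P$ be the inertia group of $\lambda$. An irreducible character of $G$ lying over $\lambda$ is induced from $I$, so every non-vanishing element has a conjugate in $I$. So does every $p$-element. Hence $A$ and $B$ are covered by $I$, and $I=G$ by the Main Theorem. Then $\ker\lambda=1$ and $N$ is central. So $G=N$, a contradiction.

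Therefore $N\cong T^m$ for a non-abelian simple group $T$, and $C_G(N)=1$. Take $r$ as in Lemma \ref{defect}. By Lemma \ref{primes}, there is an element $x$ of order $r$ in $(A\cup B)\cap N$. The group $N$ has an irreducible character of $r$-defect zero, and all its $G$-conjugates vanish on $x$ \cite[(8.17)]{Isa}. By Clifford's theorem, $x\in\mathcal{V}$. But a non-trivial component of $x$ has index divisible by $p$ in $T$. So $p$ divides $i_N(x)$, and hence $i_G(x)$, a contradiction.

(ii) By (i), $\overline{G}=G/O_{p'}(G)$ is a $p$-group. Its non-central elements are vanishing \cite[Theorem B]{INW} and have index divisible by $p$. As the hypothesis passes to $\overline{G}$, the images of $A$ and $B$ are central in $\overline{G}$. So $\overline{G}$ is abelian.

(iii) If $\mathcal{V}$ is empty, then (ii) applies to every prime, so $G$ is abelian. The converse is clear.
\end{proof}

\end{document}
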